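\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Lft}{\mathsf{L}}
\newcommand{\Rgt}{\mathsf{R}}
\newcommand{\ul}{\underline}

\title{Homing by Pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One way to sort a row of $n$ numbered items is to keep moving some
misplaced item to its correct position, while the items it passes slide
over by one. Elizalde and Winkler proved Larson's conjecture that,
however the items are chosen, this takes at most $2^{n-1}-1$ steps.

We give a one-page proof. Each unsorted permutation met along the way is
labeled by a binary word of length at most $n-2$, and no word can appear
twice.
\end{abstract}

\section{The Problem}

Write a permutation of $1,\dots,n$ in a row, with positions numbered
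from left to right. The number $j$ is \emph{at home} if it is in
position $j$. Otherwise it is \emph{left of home} or \emph{right of
home}, according as its position is less than or greater than $j$.

To \emph{place} a number $i$ that is not at home, take it out of its
position $p$ and reinsert it in position $i$. If $p<i$, the placement is
\emph{rightward}, and the entries in positions $p+1,\dots,i$ shift one
position to the left. If $p>i$, it is \emph{leftward}, and the entries
in positions $i,\dots,p-1$ shift one position to the right. The two
directions are exchanged by the symmetry that reverses the row and
replaces each $j$ by $n+1-j$.

\emph{Homing} is the process of making placements, in any order, until
the row is sorted. A placement can undo earlier work: in
\[
3\,5\,1\,4\,\ul{2}\ \longrightarrow\ \ul{3}\,2\,5\,1\,4\
\longrightarrow\ 2\,5\,3\,1\,4,
\]
placing the 2 dislodges the 4, and placing the 3 then dislodges the 2.
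For how many steps can this go on?

\section{History}

As recounted in \cite{EW}, homing grew out of a conversation between
Barry Cipra and Loren Larson about a variant of Conway's Topswops. Cipra
showed that it always ends, and Larson conjectured that the worst case
is $2^{n-1}-1$ steps. Noam Elkies gave a short proof of termination,
also recorded in \cite{EW}, by considering the largest number placed
rightward in a supposed cycle.

For certain rules under which every placement goes in the same
direction, the problem is easy. The set of numbers at home, read as a
binary integer, then increases at every step. This is Wilf's argument
for Topswops (see \cite{P}), and it solves a problem on the 1994
International Mathematical Olympiad shortlist \cite{IMO}. McKinley
obtained the sharp bound $2^{n-1}-1$ for the rule that always places the
first entry; see Parlett \cite{P} for this and for generalizations.

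Larson's conjecture, which allows both directions, was proved by
Elizalde and Winkler \cite[Theorem~5.1]{EW}; we know of no other earlier
proof. They run the process backward and give each permutation a code
over $\{+,-,0\}$, recording whether each number is right of home, left
of home or at home. A recursion assigns a weight to each code, and a
chain of lemmas shows that the weight increases. They remark that an
argument built on Elkies' proof loses a factor of~2.

Our proof uses Elkies' observation, in the form of
Lemma~\ref{lem:largest}. From Elizalde and Winkler it takes the ideas of
recording which side of home each number is on, and of leaving the two
extreme numbers out of the record. The new ingredient is a rule by which
\emph{the most recent placement assigns a side to the numbers at home}.
The code becomes binary, and the codes can then be counted, with no need
for a weight.

\section{Outline}

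Section~\ref{sec:slow} contains the whole proof of the bound
$2^{n-1}-1$. Section~\ref{sec:count}, which that proof does not use,
checks that the bound is attained, and by super-exponentially many
permutations. Section~\ref{sec:final} has some closing remarks. No
outside result is assumed.

\section{Slow Homing}\label{sec:slow}

\begin{theorem}[Elizalde and Winkler]\label{thm:main}
Every sequence of placements on a permutation of $1,\dots,n$ has at most
$2^{n-1}-1$ steps.
\end{theorem}

Fix a sequence of placements $\pi_0\to\pi_1\to\pi_2\to\cdots$, in which
step $t$ produces $\pi_t$.

\begin{lemma}\label{lem:largest}
Suppose that some of the steps $s+1,\dots,t$ are rightward, and let $m$
be the largest number placed rightward in these steps. Then $m$ is left
of home in $\pi_s$ but not in $\pi_t$.
\end{lemma}

\begin{proof}
The only way for $m$ to \emph{become} left of home is to be shifted from
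position $m$ to position $m-1$. That takes the rightward placement of
another number into a position at least $m$, hence of a number larger
than $m$. So it does not happen in steps $s+1,\dots,t$. Now $m$ is left
of home just before its rightward placement, so it was already left of
home in $\pi_s$. It is at home just afterward, so it is not left of home
in $\pi_t$.
\end{proof}

The \emph{span} of an unsorted permutation is the interval $[a,b]$,
where $a<b$ are the smallest and largest numbers not at home. The
numbers $a,\dots,b$ fill the positions $a,\dots,b$, so a placement
disturbs nothing outside the span. Thus each span in our sequence is
contained in the one before.

To each unsorted $\pi_t$, with span $[a,b]$, we attach a \emph{word}
$w_t$. It has one letter for each of $j=a+1,\dots,b-1$, in that order.
Writing $i$ for the number placed at step $t$, the letters are chosen as
follows.
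\begin{enumerate}
\item If $j$ is left of home it gets $\Lft$, and if it is right of home
it gets $\Rgt$.
\item If $j$ is at home, it gets $\Lft$ when $j<i$ and $\Rgt$ when
$j>i$.
\item If $j=i$, it gets $\Lft$ when step $t$ is leftward and $\Rgt$ when
step $t$ is rightward.
\end{enumerate}
(For $t=0$, give the numbers at home arbitrary letters.) One may picture
$i$ as overshooting its home very slightly, while the other numbers at
home lean away from it. The rules respect the left--right symmetry.
Figure~\ref{fig:words} gives an example.

\begin{figure}[htbp]
\[
\begin{array}{c|ccccccc}
t & 0&1&2&3&4&5&6\\ \hline
\pi_t & \ul{3}412 & 413\ul{2} & 421\ul{3} & 423\ul{1} & 142\ul{3}
      & 1\ul{4}32 & 13\ul{2}4\\
\text{span} & [1,4]&[1,4]&[1,4]&[1,4]&[2,4]&[2,4]&[2,3]\\
w_t & \Rgt\Lft & \Rgt\Rgt & \Lft\Rgt & \Lft\Lft & \Rgt & \Lft
    & \text{empty}
\end{array}
\]
\caption{Seven steps for $n=4$. The underlined number is placed
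next.}\label{fig:words}
\end{figure}

\begin{lemma}\label{lem:distinct}
The words $w_t$ are all different.
\end{lemma}

\begin{proof}
Suppose $w_s=w_t$ with $s<t$. Since the spans are nested and the two
words have equal length, $\pi_s,\dots,\pi_t$ all have the same span
$[a,b]$. In particular neither $a$ nor $b$ comes home during steps
$s+1,\dots,t$. Every number placed in these steps therefore lies
strictly between $a$ and $b$, and has a letter at the same index in both
words.

By symmetry we may assume that step $t$ places $i$ rightward. Let
$m\ge i$ be the largest number placed rightward in steps $s+1,\dots,t$,
and apply Lemma~\ref{lem:largest}. In $\pi_s$ the number $m$ is left of
home, so its letter in $w_s$ is $\Lft$. In $\pi_t$ it is either right of
home, or at home with $m\ge i$, so its letter in $w_t$ is $\Rgt$. This
contradicts $w_s=w_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
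Each step starts from an unsorted permutation. By
Lemma~\ref{lem:distinct}, these permutations carry distinct binary words
of length at most $n-2$. There are only
$1+2+\dots+2^{n-2}=2^{n-1}-1$ such words.
\end{proof}

\section{Counting Bad Cases}\label{sec:count}

For completeness we show that Theorem~\ref{thm:main} is sharp. The
construction is that of Elizalde and Winkler: the move in the next lemma
is their ``firing'' \cite[Lemma~6.2]{EW}, run in forward time. Capital
letters denote strings of entries, possibly empty, and $x$ denotes a
single entry.

\begin{lemma}\label{lem:absorb}
Let $k\ge0$ and $c=p+k+1$. Suppose the block $B=p+1,\dots,p+k$ is at
home, and $c$ is in one of the first $p$ positions. Then there is a
sequence of $2^k$ placements with the effect
\[
U\,c\,V\;B\;x\,W\ \longrightarrow\ U\,V\,x\;B\,c\;W,
\qquad\text{where } |U|+|V|=p-1.
\]
\end{lemma}

We call this \emph{absorbing} $c$ into the block.

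\begin{proof}
We use induction on $k$. Placing $c$ gives $U\,V\,B\,x\,c\,W$, which
settles the case $k=0$. If $k>0$, the number $p+1$ is now in position
$p$. Starting from an empty block, absorb $p+1,\dots,p+k$ in turn. Each
absorption brings the next of these numbers to position $p$, except the
last, which brings $x$ there. The total number of steps is
$1+(1+2+\dots+2^{k-1})=2^k$.
\end{proof}

\begin{theorem}\label{thm:count}
For each $p$ with $1\le p\le n-1$, at least $p^{\,n-1-p}$ permutations
of $1,\dots,n$ admit a sequence of $2^{n-1}-1$ placements.
\end{theorem}

\begin{proof}
Consider
\[
\sigma=n,\ 1,\dots,p-1,\ \ul{p+1,\dots,n-1},\ p,
\]
in which the underlined block is at home. By the mirror image of
Lemma~\ref{lem:absorb}, we can absorb $p,p-1,\dots,1$ in turn, each
being in the last position when its turn comes. This takes
$2^{n-1-p}+\dots+2^{n-2}$ steps.

Now work backward from $\sigma$. A permutation with $p+1,\dots,p+k+1$ at
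home is the result of absorbing $p+k+1$ in $p$ different permutations,
one for each way of splitting its first $p-1$ entries as $UV$. All of
these have $p+1,\dots,p+k$ at home. Undoing absorptions for
$k=n-2-p,\dots,1,0$ therefore gives $p^{\,n-1-p}$ permutations. They are
distinct because, for given $p$ and $k$, the outcome of an absorption is
determined by the permutation it starts from. Each of them reaches
$\sigma$ in $1+2+\dots+2^{n-2-p}$ steps, making $2^{n-1}-1$ steps in
all.
\end{proof}

Since $p$ is arbitrary, the number of worst cases grows faster than any
exponential in $n$. Elizalde and Winkler, using more general sequences
of firings, show that it is at least the Bell number $B_{n-1}$
\cite[Theorem~6.6]{EW}.

\section{Conclusions}\label{sec:final}

The number $2^{n-1}-1$ in Larson's conjecture counts the binary words of
length at most $n-2$, and a worst-case run of homing uses each of them
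exactly once. The word depends on the last move as well as on the
permutation. For instance, $4231$ receives $\Lft\Lft$ in
Figure~\ref{fig:words}, but $\Rgt\Rgt$ when it is reached from $2431$ by
placing the~2. This freedom is what allows two letters to do the work of
three.

The argument also gives a bound that does not involve $n$. If only $k$
distinct numbers are ever placed, give letters to just those numbers, in
every permutation of the sequence including the last. The second
paragraph of the proof of Lemma~\ref{lem:distinct} shows that the
resulting words of length $k$ are distinct, so there are at most $2^k-1$
steps, however long the row.

\end{document}
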